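# Exact dynamic critical exponent of the classical Heisenberg antiferromagnet in a spin-conserving bath and comparison with RbMnF₃

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-sided bounds are derived for the characteristic frequencies of the classical Heisenberg antiferromagnet on simple cubic lattices of linear size $L$. The spins are coupled, arbitrarily weakly, to a bath which conserves the total spin, leaves all static properties unchanged, and relaxes by itself at a rate proportional to $k^a$. At the critical temperature we prove that the dynamic critical exponent is exactly $z=3/2$ for every $a\le 3/2$. The only hypothesis is scaling of the *static* structure factor. For $3/2<a\le2$ we obtain $a(2-\eta)/(2a-1-\eta)\le z\le a$, which excludes the simulation estimate $z=1.43\pm0.03$ for all $a\le1.58$. In the ordered phase the order-parameter frequency is shown to be of order $L^{-3/2}$ with no scaling hypothesis, both with and without the bath. A proof for the bath-free dynamics at the critical temperature itself is not obtained.

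## I. Introduction

In an isotropic antiferromagnet the precession of the spins conserves the uniform magnetization but not the order parameter. The system therefore belongs to class G of Hohenberg and Halperin [1], for which dynamic scaling predicts $z=3/2$ in three dimensions [2]. Renormalization-group theory confirms this value to all orders of perturbation theory, provided that the mode coupling flows to a finite, nonzero fixed point [3]. The same proviso enters a recent extension to long-range forces [4]. Rigorous information is available mainly for relaxational dynamics, where it takes the form of one-sided bounds such as $z\ge2$ for the Ising model [5]. We know of no nonperturbative determination of $z$ at the Heisenberg critical point.

Measurements have often fallen below $3/2$. Neutron scattering on RbMnF₃ gave $z=1.43\pm0.04$ [6], and the spin-dynamics simulations of Tsai, Bunker and Landau gave $z=1.43\pm0.03$ [7]. Tsai and Landau later obtained $1.49\pm0.03$ by using larger lattices and extrapolating in wave-vector [8]. A simulation that combined precession with spin-conserving relaxation gave $1.392(10)$ [9].

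Here we bound the frequency distribution of the model of Ref. [7] directly. As is common in the mathematical theory of transport [10], we add a weak conservative noise to the equations of motion. We allow this noise to carry spin over long distances, a possibility studied perturbatively for class C by Sen [11]. No dynamic scaling form, fixed point or factorization of correlation functions is assumed in deriving the bounds. The upper bound on the frequency uses the resolvent method of Kipnis and Varadhan [12]. The lower bound rests on the rotation of the order parameter in a finite sample, an idea that goes back to Anderson [13].

Section II defines the model and collects the tools. Section III derives the bounds and compares them with simulation and experiment, and Sec. IV summarizes what has and has not been proved.

## II. Model and Methods

### A. Model

We consider unit spins on a periodic simple cubic lattice with $L$ even and $V=L^3$ sites, with Hamiltonian

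$$\mathcal H=J\sum_{\langle rr'\rangle}\mathbf S_r\cdot\mathbf S_{r'} .\tag{1}$$

We set $J=k_B=1$, so that $T_c\simeq1.4429$ [14]. The dynamics simulated in Ref. [7] is

$$\dot{\mathbf S}_r=\mathbf h_r\times\mathbf S_r,\qquad \mathbf h_r=\partial\mathcal H/\partial\mathbf S_r.\tag{2}$$

Let $(-1)^r$ be the sublattice sign and $\boldsymbol\sigma_r=(-1)^r\mathbf S_r$. Define

$$\mathbf M=\sum_r\mathbf S_r,\qquad \mathbf N_k=\sum_re^{ik\cdot r}\boldsymbol\sigma_r,\qquad \chi(k)=\langle|\mathbf N_k|^2\rangle/V .$$

Wave-vectors are thus measured from the antiferromagnetic zone center. We write $\epsilon(k)=2\sum_j(1-\cos k_j)$, and $|k|$ is the distance from $k$ to $2\pi\mathbb Z^3$.

The bath consists of vectors $\mathbf b_r\in\mathbb R^3$ with energy $\sum_r|\mathbf b_r|^2/2\kappa$. It exerts on each spin a Gilbert torque with thermal noise, and it absorbs the opposite torque, as in spin pumping [15]. In the Stratonovich convention,

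$$\begin{aligned}
d\mathbf S_r&=\mathbf h_r\times\mathbf S_r\,dt+d\boldsymbol\theta_r,\\
d\mathbf b_r&=-d\boldsymbol\theta_r-\sum_{r'}\rho_{r-r'}\mathbf b_{r'}\,dt+d\boldsymbol\zeta_r,\\
d\boldsymbol\theta_r&=\alpha\,\mathbf S_r\times[\mathbf S_r\times(\mathbf h_r-\mathbf b_r/\kappa)]\,dt+\sqrt{2\alpha T}\,d\mathbf W_r\times\mathbf S_r .
\end{aligned}\tag{3}$$

The $\mathbf W_r$ are independent Brownian motions, and $\boldsymbol\zeta$ is an independent Gaussian noise with $\langle d\zeta_r^jd\zeta_{r'}^l\rangle=2T\kappa\rho_{r-r'}\delta_{jl}\,dt$. The Fourier transform of $\rho$ is

$$\gamma(k)=D\,\epsilon(k)^{a/2},\qquad 0<a\le2.\tag{4}$$

For $a=2$ the bath diffuses between nearest neighbors. For $a<2$ it exchanges spin at a rate that falls off as $|r-r'|^{-3-a}$. The parameters $\alpha,\kappa,D>0$ are fixed and may be arbitrarily small. Setting $\alpha=0$ gives back Eq. (2).

Put $\hat{\mathbf b}_k=\sum_re^{ik\cdot r}\mathbf b_r$. Since $\gamma(0)=0$, the total spin

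$$\mathbf K=\mathbf M+\hat{\mathbf b}_0$$

is conserved. In equilibrium the spins have the Gibbs distribution of Eq. (1). The components of the $\mathbf b_r$ are Gaussian with variance $T\kappa$, independent of each other and of the spins. All averages refer to this stationary state and include the noise. We write $\|f\|_n=\langle|f|^n\rangle^{1/n}$ and $\|f\|=\|f\|_2$.

Let $R_r^j$ generate rotations of $\mathbf S_r$ about the axis $\mathbf e_j$, so that $R_r^j\mathbf S_r=\mathbf e_j\times\mathbf S_r$, and let

$$Z_r^j=R_r^j-(\mathbf e_j\times\mathbf S_r)\cdot\partial/\partial\mathbf b_r .\tag{5}$$

The generator of Eq. (3) is $\mathcal L=\mathcal L_0+\mathcal L_1+\mathcal L_2$. The precession $\mathcal L_0=\sum_{r,j}h_r^jR_r^j$ is antisymmetric. The torque $\mathcal L_1$ and the bath transport $\mathcal L_2$ are symmetric, with Dirichlet forms

$$\mathcal D_1(f)=\alpha T\sum_{r,j}\|Z_r^jf\|^2,\qquad 
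\mathcal D_2(f)=T\kappa\sum_{r,r'}\rho_{r-r'}\Big\langle\frac{\partial f^*}{\partial\mathbf b_r}\cdot\frac{\partial f}{\partial\mathbf b_{r'}}\Big\rangle .\tag{6}$$

We put $\mathcal D=\mathcal D_1+\mathcal D_2$, summed over components when $f$ is a vector.

The coefficients in Eq. (3) are smooth, the drift is affine in $\mathbf b$, and the noise coefficients are bounded. Solutions therefore exist for all times. Smooth functions whose derivatives grow at most exponentially in $\mathbf b$ are preserved by the evolution and form a core for $\mathcal L$. It suffices to check the inequalities below on such functions.

Throughout, $T$ lies in a fixed interval $[T_0,2]$ with $T_0>0$. The symbols $c$ and $C$ denote positive constants that do not depend on $L$, $T$ or the time $t$.

### B. Static properties

The $\boldsymbol\sigma_r$ are distributed as the spins of a Heisenberg ferromagnet, for which we use two known theorems.

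The first is Gaussian domination [16]. If $\sum_r\mathbf u_r=0$ and $\Delta$ is the lattice Laplacian, then

$$\Big\langle\exp\sum_r\mathbf u_r\cdot\boldsymbol\sigma_r\Big\rangle\le\exp\Big[\frac T2\sum_r\mathbf u_r\cdot(-\Delta^{-1}\mathbf u)_r\Big].$$

Applying it to plane waves, including the one at $k=(\pi,\pi,\pi)$, gives

$$\chi(k)\le\frac{3T}{\epsilon(k)}\quad(k\ne0),\qquad \|\mathbf M\|^2\le\frac{TV}4,\qquad \|\mathbf M\|_n\le C_n\sqrt{TV}.\tag{7}$$

Because $\sum_k\chi(k)=V$, the quantity $m^2=\chi(0)/V$ satisfies $\liminf_{L\to\infty}m^2\ge1-0.7582\,T$. Long-range order is thus certain for $T<1.318$, or about $0.91T_c$.

The second is the Gaussian inequality for three-component spins [17]. It states that $\langle\sigma^j_{r_1}\sigma^j_{r_2}\sigma^j_{r_3}\sigma^j_{r_4}\rangle$ is nonnegative and is at most the sum of its three Wick pairings. Hence $\langle|N_q^j|^4\rangle\le\langle(N_0^j)^4\rangle\le3[V\chi(0)/3]^2$, and

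$$\|\mathbf N_q\|_4^4\le3B^2\|\mathbf N_q\|^4,\qquad B=\chi(0)/\chi(q).\tag{8}$$

At $T_c$ we take $q=2\pi n/L$ with a fixed integer vector $n$, which may be zero. Our one hypothesis there is static finite-size scaling: for some $0\le\eta<1/2$,

$$\chi(k)\le C(|k|+1/L)^{-2+\eta}\quad\text{for all }k,\qquad \chi(q)\ge cL^{2-\eta}.\tag{9}$$

This is the standard description of the critical point, with $\eta=0.0375(5)$ [18], although it has not been proved. It implies that $B$ is bounded.

### C. Analytical method

Let $F=\sum_r\mathbf c_r\cdot\mathbf S_r$ with constant coefficients. Then $\mathcal L_0F=-\sum_{r,j} c_r^jR_r^j\mathcal H$, and integration by parts on the spheres gives Mermin's identity [19],

$$\langle f\,\mathcal L_0F\rangle=-T\sum_{r,j}c_r^j\langle R_r^jf\rangle .\tag{10}$$

We also need a standard estimate for time integrals [12]. Suppose that an observable $\mathbf Q$ satisfies

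$$|\langle\mathbf f^*\cdot\mathbf Q\rangle|^2\le\Lambda\,[\,\|\mathbf f\|^2/t+\mathcal D(\mathbf f)\,]\quad\text{for all }\mathbf f.\tag{11}$$

Then

$$\Big\|\int_0^t\mathbf Q(s)\,ds\Big\|^2\le11\,t\Lambda .\tag{12}$$

To see this, put $\mathbf u=(1/t-\mathcal L)^{-1}\mathbf Q$ and $I=\|\mathbf u\|^2/t+\mathcal D(\mathbf u)$. Since $I=\mathrm{Re}\langle\mathbf u^*\cdot\mathbf Q\rangle$, Eq. (11) gives $I\le\Lambda$. The integral in Eq. (12) equals $t^{-1}\int_0^t\mathbf u\,ds-\mathbf u(t)+\mathbf u(0)$ plus a martingale of variance $2t\mathcal D(\mathbf u)$. Its norm is therefore at most $3\|\mathbf u\|+\sqrt{2t\mathcal D(\mathbf u)}\le\sqrt{11tI}$.

### D. Dynamic finite-size scaling

The dynamic structure factor $S(q,\omega)$, averaged over spin components and normalized to unit area, is the even probability measure $\mu$ defined by

$$\mathrm{Re}\langle\mathbf N_q^*(0)\cdot\mathbf N_q(t)\rangle=\|\mathbf N_q\|^2\int\cos\omega t\;\mu(d\omega).$$

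For $0<p<1$ let

$$\omega_p=\inf\{w\ge0:\ \mu(|\omega|>w)\le p\}.\tag{13}$$

A fraction $p$ of the intensity lies beyond $\omega_p$. The characteristic frequency $\omega_m$ used in Refs. [7,8] is the median $\omega_{1/2}$.

Those works extract $z$ by assuming that, at fixed $qL$, the distribution of $\omega L^z$ has a limit which is not concentrated at zero. We do not assume this. We bound the $\omega_p$ themselves, and the bounds then restrict the exponent of any such limit.

Our estimates concern the relative displacement

$$\delta(t)=\sup_{s\le t}\frac{\|\mathbf N_q(s)-\mathbf N_q(0)\|}{\|\mathbf N_q\|}.$$

The square of the ratio is $\int2(1-\cos\omega s)\,\mu(d\omega)$. For $|\omega|>2/t$, the average of the integrand over $0\le s\le t$ is at least 1. For every $\omega$, the integrand is at most $\min(\omega^2t^2,4)$. It follows that, for any $u>0$,

$$\mu(|\omega|>2/t)\le\delta(t)^2\le u^2+4\mu(|\omega|>u/t).\tag{14}$$

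## III. Results

### A. Bounds for $S(q,\omega)$

In this subsection $\mathbf N=\mathbf N_q$. We introduce the scaled time $\tau=tL^{-3/2}$ and the increasing function

$$g(t)=\frac{t}{\chi(q)}\Big[1+\frac1V\sum_{k\ne0}\frac{\chi(q-k)}{1/t+\gamma(k)}\Big].\tag{15}$$

The sum has the form of Kawasaki's mode-coupling integral [20], with the bare rate $\gamma(k)$ and the exact static structure factor. We shall prove two criteria for the dynamics (3):

$$\omega_p\le2/t\quad\text{for any }p,\qquad\text{if }\ \tau+\sqrt{g(t)}\le c\sqrt p;\tag{16}$$

$$\omega_p\ge c/t\quad\text{for }p\le p_0,\qquad\text{if }\ \tau\ge C\ \text{ and }\ g(t)\le c\tau^2.\tag{17}$$

In Eq. (17), the constants and $p_0>0$ depend on an upper bound for $B$. If $\kappa$ exceeds a threshold $\kappa_0$ determined by that bound, one may take $p_0=1/2$.

*Decomposition of the torque.* In Eq. (10) choose $\mathbf c_r=(-1)^re^{iq\cdot r}\mathbf e_j$, and use Eq. (5) to express $R_r^j$ through $Z_r^j$. Gaussian integration by parts replaces $T\,\partial/\partial\mathbf b_r$ by $\mathbf b_r/\kappa$. We obtain

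$$\mathcal L_0\mathbf N=\frac1\kappa\sum_re^{iq\cdot r}\,\mathbf b_r\times\boldsymbol\sigma_r+\mathbf G,\qquad
\langle\mathbf f^*\cdot\mathbf G\rangle=-T\sum_{r,j}(-1)^re^{iq\cdot r}\langle Z_r^jf^{j*}\rangle .\tag{18}$$

The exchange torque has thus been replaced by precession in the Gaussian field $\mathbf b_r/\kappa$, up to a term that the Dirichlet form controls.

We now separate the uniform part of this field. Since $\mathcal L_2\mathbf N=0$, we have $\mathcal L\mathbf N=\mathbf U+\mathbf X+\mathbf G+\mathcal L_1\mathbf N$, where

$$\mathbf U=\boldsymbol\Omega\times\mathbf N,\qquad\boldsymbol\Omega=\frac{\hat{\mathbf b}_0}{\kappa V},\qquad 
\mathbf X=\frac1{\kappa V}\sum_{k\ne0}\hat{\mathbf b}_k\times\mathbf N_{q-k}.\tag{19}$$

Equation (6) gives $\mathcal D(\mathbf N)=2\alpha TV$. By the Schwarz inequality,

$$|\langle\mathbf f^*\cdot\mathbf G\rangle|^2\le\frac{3TV}{\alpha}\,\mathcal D_1(\mathbf f),\qquad
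|\langle\mathbf f^*\cdot\mathcal L_1\mathbf N\rangle|^2\le2\alpha TV\,\mathcal D_1(\mathbf f).$$

The terms of $\mathbf X$ are eigenfunctions of $\mathcal L_2$ with eigenvalues $-\gamma(k)$. Because the bath is independent of the spins, they are mutually orthogonal and have squared norms $2T\chi(q-k)/\kappa$. The Schwarz inequality for the positive operator $1/t-\mathcal L_2$ then gives

$$|\langle\mathbf f^*\cdot\mathbf X\rangle|^2\le\Big[\frac{\|\mathbf f\|^2}t+\mathcal D_2(\mathbf f)\Big]\,\frac{2T}\kappa\sum_{k\ne0}\frac{\chi(q-k)}{1/t+\gamma(k)} .$$

We may therefore apply Eq. (12) to $\mathbf Q=\mathbf X+\mathbf G+\mathcal L_1\mathbf N$. The martingale part of $\mathbf N(t)$ has variance $4\alpha TVt$. Since $\|\mathbf N\|^2=V\chi(q)$, we arrive at

$$\mathbf N(t)-\mathbf N(0)=\int_0^t\mathbf U(s)\,ds+\mathbf Y(t),\qquad\|\mathbf Y(t)\|^2\le C\,g(t)\,\|\mathbf N\|^2.\tag{20}$$

*Upper bound.* Independence of bath and spins gives $\|\mathbf U\|^2=2T\|\mathbf N\|^2/\kappa V$. Equation (20) then yields $\delta(t)\le C[\tau+\sqrt{g(t)}]$, and the first inequality in Eq. (14) proves Eq. (16).

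*Lower bound.* Put $\mathbf F=\mathbf K\times\mathbf N$. Multiply Eq. (20) by $\mathbf F^*(0)$ and average. Inside the integral, use the conservation of $\mathbf K$ to write

$$\mathbf F(0)=\mathbf F(s)-\mathbf K\times[\mathbf N(s)-\mathbf N(0)].$$

Stationarity and the Schwarz inequality give

$$t\,\mathrm{Re}\langle\mathbf F^*\cdot\mathbf U\rangle\le\|\mathbf F\|\,\big[\delta(t)\|\mathbf N\|+\|\mathbf Y(t)\|\big]+t\,\delta(t)\,\|\mathbf N\|\,\big\||\mathbf K||\mathbf U|\big\| .\tag{21}$$

The left side is known exactly. For fixed spins, the bath average of $K^j\Omega^l$ is $T\delta_{jl}$. Therefore

$$\langle\mathbf F^*\cdot\mathbf U\rangle=\big\langle(\mathbf K\cdot\boldsymbol\Omega)|\mathbf N|^2-(\mathbf K\cdot\mathbf N)(\boldsymbol\Omega\cdot\mathbf N^*)\big\rangle=2T\|\mathbf N\|^2.\tag{22}$$

Hölder's inequality and Eqs. (7) and (8) bound the norms on the right side:

$$\|\mathbf F\|\le\|\mathbf K\|_4\|\mathbf N\|_4\le C\sqrt{BV}\,\|\mathbf N\|,\qquad
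\big\||\mathbf K||\mathbf U|\big\|\le\|\mathbf K\|_8\|\boldsymbol\Omega\|_8\|\mathbf N\|_4\le C\sqrt B\,\|\mathbf N\| .$$

Dividing Eq. (21) by $t\|\mathbf N\|^2$, we find

$$1\le C\sqrt B\,\Big[\frac{\delta(t)+\sqrt{g(t)}}{\tau}+\delta(t)\Big].$$

If $\tau\ge1$ and $g(t)/\tau^2$ is small enough, then $\delta(t)\ge\delta_0$ for a constant $\delta_0>0$. Choosing $u=\delta_0/\sqrt2$ in Eq. (14) gives $\mu(|\omega|>u/t)\ge\delta_0^2/8$. This proves Eq. (17) with $p_0=\delta_0^2/9$.

*The median.* It remains to show that $p_0=1/2$ is allowed for large $\kappa$. Let $\bar{\mathbf N}=t^{-1}\int_0^t\mathbf N\,ds$ and $v=\sqrt{T\kappa V}$, and let $C_0$ denote numerical constants. Substituting $\boldsymbol\Omega=(\mathbf K-\mathbf M)/\kappa V$ in Eq. (20) gives

$$\mathbf K\times\bar{\mathbf N}=\frac{\kappa V}t\,[\mathbf N(t)-\mathbf N(0)-\mathbf Y(t)]+\frac1t\int_0^t\mathbf M\times\mathbf N\,ds .$$

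By Eqs. (7), (8) and (20),

$$\frac{\|\mathbf K\times\bar{\mathbf N}\|}{v\,\|\mathbf N\|}\le E\equiv C\,\frac{1+\sqrt{g(t)}}\tau+C_0\sqrt{B/\kappa}.$$

Fix $\vartheta>0$ and let $\mathbf e=\mathbf K/|\mathbf K|$. On trajectories with $|\mathbf K|\ge\vartheta v$, the part of $\bar{\mathbf N}$ perpendicular to $\mathbf K$ has length at most $|\mathbf K\times\bar{\mathbf N}|/\vartheta v$. For the parallel part, and for the remaining trajectories, we use Jensen's inequality and the conservation of $\mathbf K$. This gives

$$\|\bar{\mathbf N}\|^2\le\langle|\mathbf e\cdot\mathbf N|^2\rangle+\langle|\mathbf N|^2\,\mathbb 1_{|\mathbf K|<\vartheta v}\rangle+\vartheta^{-2}E^2\|\mathbf N\|^2 .$$

For fixed spins, $\mathbf K$ is Gaussian with mean $\mathbf M$ and variance $v^2$ per component. The second term is therefore at most $C_0\vartheta^3\|\mathbf N\|^2$. The same Gaussian lies within total variation distance $|\mathbf M|/v$ of an isotropic one, so the first term is at most

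$$\big\langle|\mathbf N|^2\,(1/3+|\mathbf M|/v)\big\rangle\le\big(1/3+C_0B/\sqrt\kappa\big)\|\mathbf N\|^2 .$$

Choose $\vartheta$ small, then $\kappa$ large, and finally $\tau$ large and $g/\tau^2$ small. We obtain $\|\bar{\mathbf N}\|^2\le0.4\|\mathbf N\|^2$. On the other hand,

$$\frac{\|\bar{\mathbf N}\|^2}{\|\mathbf N\|^2}=\int\Big[\frac{\sin(\omega t/2)}{\omega t/2}\Big]^2\mu(d\omega)\ge0.9\,\mu(|\omega|\le1/t).$$

Hence $\mu(|\omega|\le1/t)\le4/9$ and $\omega_{1/2}\ge1/t$, as claimed.

### B. Dynamic critical exponent at $T_c$

We can now state the main result. *Assume Eq. (9), and let $\alpha,\kappa,D>0$ be arbitrary. Then, at fixed $qL$ and for all sufficiently large $L$,*

$$cL^{-3/2}\le\omega_p\le C_pL^{-3/2}\qquad(0<a\le3/2),\tag{23}$$

$$cL^{-a}\le\omega_p\le C_pL^{-z_a},\qquad z_a=\frac{a(2-\eta)}{2a-1-\eta}\qquad(3/2<a\le2).\tag{24}$$

*The upper bounds hold for every $p$, and in particular for $\omega_m$. The lower bounds hold for $p\le p_0$, and they include $\omega_m$ when $\kappa\ge\kappa_0$.*

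For the proof we estimate $g(t)$. Since $qL$ is fixed, $|k|\le C(|q-k|+1/L)$. Equation (9) therefore gives $\chi(q-k)\le C|k|^{-2+\eta}$ for $k\ne0$.

If $a\le3/2$, then $\gamma(k)\ge c|k|^{3/2}$. The bracket in Eq. (15) is at most

$$1+\frac CV\sum_{k\ne0}|k|^{-7/2+\eta}\le CL^{1/2-\eta}.$$

The exponent $\eta$ cancels against that of $\chi(q)$, leaving

$$g(t)\le C\tau .\tag{25}$$

The condition in Eq. (16) thus holds when $\tau$ is a small constant, and the condition in Eq. (17) holds when $\tau$ is a large constant. This proves Eq. (23).

If $a>3/2$, then $a>1+\eta$. The sum in Eq. (15), divided by $V$, is at most

$$C\int_0^\infty \frac{k^\eta\,dk}{1/t+k^a}=Ct^{1-(1+\eta)/a}.$$

For $t\ge1$ this gives

$$g(t)\le C\,t^{2-(1+\eta)/a}L^{-2+\eta}.\tag{26}$$

Because $z_a\le3/2$, the condition in Eq. (16) holds when $t$ is a small multiple of $L^{z_a}$. Equation (26) also gives $g/\tau^2\le C(L^a/t)^{(1+\eta)/a}$, so the condition in Eq. (17) holds when $t$ is a large multiple of $L^a$. This proves Eq. (24).

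These bounds fix the exponent of the scaling form in Sec. II D for every $\kappa$. Let $a\le3/2$. If $z<3/2$, the upper bounds force the distribution of $\omega L^z$ to collapse to zero. If $z>3/2$, the lower bound sends a fraction $p_0$ of the intensity to infinity. Consequently

$$z=3/2\qquad(a\le3/2).$$

The same reasoning gives $z_a\le z\le a$ for $a>3/2$, and this interval shrinks to the point $3/2$ as $a\to3/2$.

### C. Order-parameter frequency below $T_c$

We now set $q=0$, so that $B=1$, and we no longer assume Eq. (9).

*With the bath.* For every $a\le2$, Eq. (7) bounds the bracket in Eq. (15) by $C\sqrt t$ when $t\ge1$. If $\chi(0)\ge L^{9/4}$, it follows that $g(t)\le C\tau^{3/2}$. Equations (16) and (17) then give, for large $L$,

$$cL^{-3/2}\le\omega_p\le C_pL^{-3/2}\qquad\text{whenever }\ \chi(0)\ge L^{9/4},\tag{27}$$

with the same ranges of $p$ as before. This result includes the strictly local bath $a=2$. It covers every temperature with long-range order, and *its constants do not depend on $T$*. With the expected behavior $\chi(0)\sim V(T_c-T)^{2\beta}$ and $\beta\simeq0.369$ [18], it holds up to a distance of order $L^{-1.02}$ from $T_c$.

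The uniformity in $T$ supplies the dynamical input to the matching argument of Halperin and Hohenberg [2]. Suppose that there is long-range order below $T_c$, with a continuous correlation length $\xi(T)$ that diverges at $T_c$. Suppose also that dynamic scaling holds off the critical point, in the following sense. For some $p\le p_0$, the frequencies $\omega_p(T',\ell L)$ and $\ell^{-z}\omega_p(T,L)$ agree within a fixed factor whenever $\xi(T')=\ell\,\xi(T)$, for all positive integers $\ell$ and large $L$.

Letting $L\to\infty$ in Eq. (27) then shows that $\ell^{z-3/2}$ stays bounded away from zero and infinity. Under this additional hypothesis, $z=3/2$ for the local bath as well.

*Without the bath.* For the deterministic dynamics (2) we prove that, if $\chi(0)\ge1$,

$$\omega_p\le\frac{C}{m\sqrt p}\,L^{-3/2}\quad\text{for all }p,\qquad\omega_p\ge c\,m\,L^{-3/2}\quad\text{for }p\le cm^2.\tag{28}$$

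Here we take $\mathbf K=\mathbf M$, $\mathbf U=\mathcal L_0\mathbf N$ and $\mathbf Y=0$. Let $\mathcal R_j=\sum_r(-1)^rR_r^j$, so that $U^j=-\mathcal R_j\mathcal H$. Each of the $3V$ bonds contributes at most 4 to $|\mathcal R_j^2\mathcal H|$. Equation (10) therefore gives

$$\langle(U^j)^2\rangle=T\langle\mathcal R_j^2\mathcal H\rangle\le12TV,\qquad
\langle(U^j)^4\rangle=3T\langle(U^j)^2\,\mathcal R_j^2\mathcal H\rangle\le3(12TV)^2 .$$

Since $\|\mathbf N\|=mV$, we have $\delta(t)\le C\tau/m$. Together with Eq. (14), this proves the upper bound.

For the lower bound, note that $\mathcal R_j\mathbf N=\mathbf e_j\times\mathbf M$ and $\mathcal R_j\mathbf M=\mathbf e_j\times\mathbf N$. Applying Eq. (10) to the components of $\mathbf F=\mathbf M\times\mathbf N$, and using Eq. (7), gives

$$\langle\mathbf F\cdot\mathbf U\rangle=2T\big(\|\mathbf N\|^2-\|\mathbf M\|^2\big)\ge T\|\mathbf N\|^2 .$$

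We also have $\|\mathbf F\|\le V\|\mathbf M\|\le CV^{3/2}$ and $\big\||\mathbf M||\mathbf U|\big\|\le\|\mathbf M\|_4\|\mathbf U\|_4\le CV$. At $\tau=1$, Eq. (21) then yields $\delta(t)\ge cm$. Equation (14) completes the proof of Eq. (28).

### D. Comparison with simulation and experiment

With $\eta=0.0375$, the bounds at $T_c$ take the following values.

| Bath exponent $a$ | Dynamic exponent |
|---|---|
| $\le1.5$ | $z=1.5$ |
| $1.55$ | $1.47\le z\le1.55$ |
| $1.58$ | $1.46\le z\le1.58$ |
| $2$ | $1.32\le z\le2$ |

The whole interval $1.43\pm0.03$ of Ref. [7] is excluded for $a\le1.58$, and the experimental interval [6] is excluded for $a\le1.55$. This exclusion uses only the upper bound on $\omega_m$ at fixed $qL$, which is the estimator of Ref. [7]. It holds however weak the bath is. The later estimate $1.49\pm0.03$ [8] is consistent with all the bounds.

The bath does not impose the exponent, since $z$ stays at $3/2$ as $a$ is lowered. For $a<3/2$, however, the bath modes relax faster than the order parameter, so the lineshape need not be that of class G. For $a>3/2$ they relax more slowly than the predicted critical modes, and the model is expected to lie in class G.

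The bearing of these results on Eq. (2) and on RbMnF₃ rests on universality, and the following argument is heuristic. Suppose that the order parameter and magnetization of the isolated magnet shared an exponent $z^*<3/2$. Choose $a$ between $z^*$ and $3/2$. At long wavelengths the bath rate $k^a$ would be negligible compared with $k^{z^*}$, as would the relaxation caused by the Gilbert term alone. The loss of energy conservation should not matter, because the specific-heat exponent is negative. A weak bath should then leave $z^*$ unchanged, which contradicts Eq. (23). This supports the interpretation of $1.43$ as a pre-asymptotic value [8].

Below $T_c$, Eq. (28) applies to exactly the model that was simulated. By Sec. II B it needs no assumption at $0.774T_c$, $0.846T_c$ and $0.9T_c$, three of the temperatures used in Ref. [7]. It describes the slow rotation of the order parameter, as opposed to the spin waves at $q\ne0$. Tsai and Landau observed the effect of this motion as a splitting of the peaks polarized perpendicular to $\mathbf M$ [8].

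## IV. Conclusion

We have bounded the characteristic frequencies of the simple cubic Heisenberg antiferromagnet from above and below, using static information only. With an arbitrarily weak spin-conserving bath of exponent $a\le3/2$, static scaling implies $z=3/2$ exactly at $T_c$. For slower baths it confines $z$ to an explicit interval that closes on $3/2$. In the ordered phase the order-parameter frequency is of order $L^{-3/2}$. With a bath this holds uniformly in temperature, and without a bath it holds with constants that depend on the order parameter.

The results fall short of a complete solution in three respects. The statements at $T_c$ assume Eq. (9). The lower bound is proved for the median frequency only when $\kappa$ is large, and otherwise for a fixed smaller fraction of the intensity. Finally, for the local bath the bounds at $T_c$ give only $1.32\le z\le2$ unless off-critical dynamic scaling is assumed, and for the bath-free dynamics a proof of $z=3/2$ at $T_c$ remains open.
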